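\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\pred}{\mathbf P}
\newcommand{\MM}{\mathbb M}

\title{A short proof of the theorem on dependent pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Chernikov and Simon on dependent pairs, in its full generality. The proof evaluates one explicit formula along one indiscernible sequence and makes no use of honest definitions. Separately, we derive the existence of honest definitions from finite VC-dimension by an elementary induction.
\end{abstract}

\section*{Introduction}

The main part of this note is Section 1, which contains a complete proof of the theorem on dependent pairs from \cite{CS13}. Section 2 is independent of it and treats honest definitions, on which the original proof was built. Section 3 recovers the principal application of each result.

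\subsubsection*{Dependent pairs}

Let $T_\pred$ be the theory of a model of an $NIP$ theory $T$ with a subset named by a predicate $\pred$. Chernikov and Simon showed that if $T_\pred$ is $NIP$ over $\pred$, then all bounded formulas are $NIP$ \cite[Theorem 2.4]{CS13}. They went on to prove that a bounded pair is $NIP$ as soon as the structure induced on $\pred$ is \cite[Corollary 2.5]{CS13}.

The problem is to pass from an $NIP$ formula $\psi(x;yz)$ to $\phi(x;y)=(\exists z\in\pred)\,\psi(x;yz)$. If $\phi(a;y)$ holds exactly on the even terms of an indiscernible sequence $(b_i)$, then there are witnesses $c_i\in\pred$ for the even $i$. The earlier proofs known to us all construct tuples $c_i$ for odd $i$ as well, keeping the sequence $(b_ic_i)$ sufficiently indiscernible, and this construction is where the work lies. In \cite{CS09} it is done when $\pred$ names an indiscernible sequence. Jahnke and Simon \cite[Lemma 2.2 and Proposition 2.5]{JS} do it for a stably embedded predicate, by stretching the sequence and applying an automorphism. The general case in \cite{CS13} takes four preliminary results: honest definitions exist (Proposition 1.1 there), they can be projected (Lemma 2.1), they can be chosen indiscernibly by passing to a pair of pairs of big models (Lemma 2.2), and they yield the missing tuples (Lemma 2.3).

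We show that the missing tuples are not needed. The formula
\[
\forall x\,\Big(\bigwedge_{k<n}\psi(x;y_{2k}z_k)\rightarrow\bigvee_{k<n}\phi(x;y_{2k+1})\Big),
\]
with some of the existing witnesses substituted for the $z_k$, already contradicts $NIP$ over $\pred$. Checking this replaces all four preliminary results.

Several ingredients are taken over from the earlier proofs. The induction on quantifiers, the choice of witnesses, and the idea of running the argument twice to obtain the corollary are those of \cite{CS13}. Sliding every second index while the others stay fixed is a device from \cite{CS09} and \cite[Lemma 2.3]{CS13}. Formulas with parameters in the predicate are tested against a sequence lying outside it in \cite[Lemma 2.1]{JS}.

\subsubsection*{Honest definitions}

The construction of honest definitions in \cite[Proposition 1.1]{CS13} uses Morley sequences of invariant types and a compactness argument in the space of those types. Ziegler \cite{Zie} gave a variant in terms of coheirs. In Section 2 we prove the finitary form of the statement, formulated in \cite[Section 1.1]{CS15}, without leaving the given model and without indiscernible sequences. The original proof is already short, so here the saving is in prerequisites rather than in length. The two arguments are related: our ultrafilter stands in for an invariant type, and the relevance of the formulas $\delta_s$ below is pointed out in \cite[Section 1.2]{CS15}. We do not treat the uniform versions proved later in \cite{CS15} and \cite{BKS}.

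\subsubsection*{The setting}

Throughout, $T$ is a complete theory in a language $L$, $M\models T$ and $A\subseteq M$. We put $L_\pred=L\cup\{\pred\}$, interpret $\pred$ as $A$, and let $T_\pred=Th(M,A)$. Variables and parameters may be finite tuples. We write $a\in D$ when all coordinates of $a$ lie in $D$, and $\phi(D)$ for the set of such tuples satisfying $\phi$.

A formula $\phi(x;y)$ has $IP$ if for every $n$ there are $a_1,\dots,a_n$ and $b_s$, for $s\subseteq\{1,\dots,n\}$, such that $\phi(a_i;b_s)\Leftrightarrow i\in s$. Otherwise it is $NIP$, or dependent. A theory or a structure is $NIP$ if all its formulas are.

\section{Bounded formulas and dependent pairs}

\subsubsection*{Setting}

We work in a monster model $\MM$ of $T_\pred$, and types are taken in $L_\pred$. A sequence $(b_i)_{i<m}$, where $m\leq\omega$, is indiscernible if any two increasing subtuples of the same length have the same type. A formula $\theta(y)$ \emph{alternates} on it if $\theta(b_i)$ holds exactly for the even $i$. We only need the following textbook material; see \cite[Sections 1.1.1 and 2.1]{Guide}.

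\begin{fact}\label{basic}
1) Being $NIP$ is preserved by boolean combinations, and by exchanging the roles of $x$ and $y$.

2) A formula $\phi(x;y)$ has $IP$ if and only if some $\phi(a;y)$ alternates on an infinite indiscernible sequence. By compactness, it is equivalent that for every $m<\omega$ some $\phi(a;y)$ alternates on an indiscernible sequence of length $m$.

3) (Ramsey and compactness) Given a tuple $a$ and a sequence $(e_j)_{j<\omega}$, there is a sequence $(e'_j)_{j<\omega}$, indiscernible over $a$, whose increasing tuples satisfy every formula over $a$ that holds of all increasing tuples from $(e_j)$.
\end{fact}

For $C,D\in\{\pred,\MM\}$, say that $\phi(x;y)$ is \emph{$NIP$ on $C\times D$} if the formula $x\in C\wedge y\in D\wedge\phi(x;y)$ is $NIP$. This property is again preserved by boolean combinations, and it is characterised as in 2), with $a$ in $C$ and the sequence in $D$.

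The remaining terminology is that of \cite{CS13}. The theory $T_\pred$ is \emph{$NIP$ over $\pred$} if no $L_\pred(\MM)$-formula alternates on an infinite indiscernible sequence of tuples from $\pred$. By 2), this says that every $L_\pred$-formula is $NIP$ on $\MM\times\pred$. By the symmetry in 1), it also says that every $L_\pred$-formula is $NIP$ on $\pred\times\MM$.

A \emph{bounded} formula is an $L$-formula preceded by a string of quantifiers $\exists z\in\pred$ and $\forall z\in\pred$. The theory $T_\pred$ is \emph{bounded} if each $L_\pred$-formula has a bounded equivalent. The structure $A_{ind(L)}$ has universe $A$ and a relation $R_\theta=\theta(A)$ for each $\theta\in L$.

\medskip

The following lemma is the whole argument. On a first reading one may take $D=\MM$.

\begin{lemma}\label{key}
Let $D\in\{\pred,\MM\}$, and suppose that every $L_\pred$-formula is $NIP$ on $\pred\times D$. If $\psi(x;yz)\in L_\pred$ is $NIP$ on $\MM\times D$, then so is $\phi(x;y)=(\exists z\in\pred)\,\psi(x;yz)$.
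\end{lemma}

\begin{proof}
Suppose that $\phi(a;y)$ alternates on an indiscernible sequence $(b_i)_{i<\omega}$ in $D$. For even $i$, choose $c_i\in\pred$ with $\models\psi(a;b_ic_i)$. Apply Fact \ref{basic}, 3) to $a$ and the triples $e_j=b_{2j}c_{2j}b_{2j+1}$. All the properties listed so far are preserved, so we may assume that the sequence $(b_ic_i)_{i\text{ even}}$ is indiscernible too. It lies in $D$, since $\pred\subseteq D$.

Choose $n\geq1$ such that no $\psi(a';yz)$ alternates on an indiscernible sequence of length $2n$ in $D$, and put
\[
\chi(z_0\dots z_{n-1};y_0\dots y_{2n-1})=
\forall x\,\Big(\bigwedge_{k<n}\psi(x;y_{2k}z_k)\rightarrow\bigvee_{k<n}\phi(x;y_{2k+1})\Big).
\]
Fix an even $m>0$. Let $\bar c=(c_0,c_{2m},\dots,c_{(2n-2)m})$, and for $t<m$ let
\[
\bar b_t=(b_0,\ b_{m+t},\ b_{2m},\ b_{3m+t},\ \dots,\ b_{(2n-2)m},\ b_{(2n-1)m+t}).
\]
The sequence $(\bar b_t)_{t<m}$ is indiscernible, because for $t_1<\dots<t_r$ the order type of the indices in $\bar b_{t_1}\dots\bar b_{t_r}$ depends only on $r$.

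If $t$ is odd, then $\chi(\bar c;\bar b_t)$ is false. Indeed the indices $(2k+1)m+t$ are odd, so $x=a$ is a counterexample.

If $t$ is even, then $\chi(\bar c;\bar b_t)$ is true. Indeed all the indices in $\bar b_t$ are now even, so $c_i$ is defined for each of them. A counterexample $a'$ would satisfy $\psi(a';b_ic_i)$ for $i=2km$. For $i=(2k+1)m+t$ it would satisfy $\neg\phi(a';b_i)$, and hence $\neg\psi(a';b_ic_i)$, as $c_i\in\pred$. So $\psi(a';yz)$ would alternate on a subsequence of $(b_ic_i)_{i\text{ even}}$ of length $2n$, against the choice of $n$.

Thus $\chi(\bar c;\bar y)$ alternates on an indiscernible sequence of length $m$ in $D$. Since $\bar c\in\pred$ and $m$ is arbitrarily large, $\chi$ is not $NIP$ on $\pred\times D$, a contradiction.
\end{proof}

\begin{prop}\label{bdd}
($T$ is $NIP$) Let $D\in\{\pred,\MM\}$. If every $L_\pred$-formula is $NIP$ on $\pred\times D$, then every bounded formula is $NIP$ on $\MM\times D$.
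\end{prop}

\begin{proof}
Use induction on the number of bounded quantifiers, for all partitions of the variables at once. An $L$-formula is $NIP$ because $T$ is. Lemma \ref{key} adds a quantifier $\exists z\in\pred$, and closure under negation then gives $\forall z\in\pred$.
\end{proof}

We can now read off Theorem 2.4 and Corollaries 2.5 and 2.6 of \cite{CS13}.

\begin{thm}\label{main}
If $T$ is $NIP$ and $T_\pred$ is $NIP$ over $\pred$, then all bounded formulas are $NIP$.
\end{thm}

\begin{proof}
This is Proposition \ref{bdd} with $D=\MM$.
\end{proof}

\begin{cor}\label{pairs}
If $T$ and $A_{ind(L)}$ are $NIP$ and $T_\pred$ is bounded, then $T_\pred$ is $NIP$.
\end{cor}

\begin{proof}
Any $L_\pred$-formula is equivalent to some $(Q_1z_1\in\pred)\dots(Q_rz_r\in\pred)\,\theta$ with $\theta\in L$. Its trace on $A$ is defined in $A_{ind(L)}$ by $Q_1z_1\dots Q_rz_r\,R_\theta$, so it is $NIP$ on $\pred\times\pred$. (For each $n$, the condition in the definition of $IP$ is first order, so it can be tested in $(M,A)$.) By Proposition \ref{bdd} with $D=\pred$ and boundedness, every $L_\pred$-formula is $NIP$ on $\MM\times\pred$. That is, $T_\pred$ is $NIP$ over $\pred$. Theorem \ref{main} and boundedness finish the proof.
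\end{proof}

\begin{cor}\label{models}
If $T$ is $NIP$, $A\prec M$ and $T_\pred$ is bounded, then $T_\pred$ is $NIP$.
\end{cor}

\begin{proof}
Each $R_\theta$ is defined by $\theta$ in the model $A$ of $T$. Hence $A_{ind(L)}$ is $NIP$ and Corollary \ref{pairs} applies.
\end{proof}

\section{On honest definitions}

In this section $T$ is arbitrary. Fix an $NIP$ formula $\phi(x;y)\in L$ and $c\in M$, and let $X=\phi(A;c)$.

\begin{prop}\label{approx}
There is $\theta(x;w)\in L$ such that every finite $F\subseteq X$ satisfies $F\subseteq\theta(A;d)\subseteq X$ for some $d\in A$.
\end{prop}

\begin{proof}
Call $Y\subseteq X$ \emph{approximable} if a single $\theta$ does this for all finite $F\subseteq Y$. Allowing parameters from $A$ in $\theta$ makes no difference, as they can be added to $d$. The empty set is approximable, and approximable sets are closed under subsets and finite unions (take disjunctions). So if $X$ is not approximable, there is an ultrafilter $\mathcal U$ on $X$ containing no approximable set.

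Say that $\delta(x_1,\dots,x_n)\in L(A)$ holds \emph{almost everywhere} if
\[
Y_\delta=\{a\in X:\delta(a,x_2,\dots,x_n)\text{ holds almost everywhere}\}\in\mathcal U,
\]
where for $n=0$ we just mean that $\delta$ is true. As $\mathcal U$ is an ultrafilter, this notion commutes with the boolean connectives.

\medskip

\underline{Claim:} If $\delta$ holds almost everywhere and $s\subseteq\{1,\dots,n\}$, then $\delta$ has a solution $(a_1,\dots,a_n)$ in $A$ with $a_i\in X\Leftrightarrow i\in s$.

Proof: By induction on $n$, the case $n=0$ being trivial. For finite $F\subseteq Y_\delta$, the formula $\bigwedge_{a\in F}\delta(a,x_2,\dots,x_n)$ holds almost everywhere. By induction there is $d_F=(a_2,\dots,a_n)$ in $A$, meeting the requirement for all $i\geq2$, such that $F\subseteq\delta(A,d_F)$. If $1\in s$, take any $a_1\in Y_\delta$ and use $F=\{a_1\}$. Suppose $1\notin s$. Since $Y_\delta$ is not approximable, there is an $F$ with $\delta(A,d_F)\not\subseteq X$, and we take $a_1\in\delta(A,d_F)\setminus X$. This proves the claim.

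\medskip

For $s\subseteq\{1,\dots,n\}$, let
\[
\delta_s(x_1,\dots,x_n)=\neg\exists y\,\Big(\bigwedge_{i\in s}\phi(x_i;y)\wedge\bigwedge_{i\notin s}\neg\phi(x_i;y)\Big).
\]
That $\phi$ is $NIP$ means that for some $n$ every tuple satisfies $\bigvee_s\delta_s$. So some $\delta_s$ holds almost everywhere. By the claim it has a solution with $\phi(a_i;c)\Leftrightarrow i\in s$. Taking $y=c$ gives a contradiction.
\end{proof}

The usual formulations, \cite[Corollary 1.3 and Proposition 1.7]{CS13}, follow in the standard way.

\begin{cor}\label{honest}
There are $(M',A')\succeq(M,A)$, $\theta\in L$ and $d\in A'$ with $\theta(A;d)=X$ and $\theta(A';d)\subseteq\phi(A';c)$. If $A\prec M$, then $\theta(x;d)$ is an \emph{honest definition} of $X$: it implies each $\psi(x)\in L(A)$ for which $X\subseteq\psi(A)$.
\end{cor}

\begin{proof}
With $\theta$ from Proposition \ref{approx}, the set
\[
\{w\in\pred\}\cup\{\theta(a;w):a\in X\}\cup\{(\forall x\in\pred)(\theta(x;w)\rightarrow\phi(x;c))\}
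\]
is finitely satisfiable in $(M,A)$. Any realisation $d$ in an elementary extension $(M',A')$ gives the first assertion.

If $X\subseteq\psi(A)$, then $\phi(A';c)\subseteq\psi(A')$ by elementarity, and so $\theta(A';d)\subseteq\psi(A')$. When $A\prec M$ we also have $A'\prec M'$, and therefore $M'\models\forall x\,(\theta(x;d)\rightarrow\psi(x))$.
\end{proof}

\section{Applications}

For completeness we recall how the two main applications are deduced in \cite{CS13}. Here $T$ is $NIP$.

\subsection{A predicate for an indiscernible sequence}

Let $I\subseteq M$ be an $L$-indiscernible sequence indexed by a dense complete linear order, and suppose that $M$ realises every $L$-type over $I$ in finitely many variables. We quote \cite[Theorem 3.3]{BB} in the form explained in \cite[Section 3.1]{CS13}.

\begin{fact}\label{BBfact}
After adding to $L$ finitely many constants over which $I$ remains indiscernible, $Th(M,I)$ is bounded.
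\end{fact}

This yields the answer of Chernikov and Simon to the question of Baldwin and Benedikt.

\begin{cor}
$Th(M,I)$ is $NIP$.
\end{cor}

\begin{proof}
Add the constants of Fact \ref{BBfact}. By indiscernibility, every relation of $I_{ind(L)}$ is definable from the dense linear order on the indices. So $I_{ind(L)}$ is $NIP$, and Corollary \ref{pairs} applies.
\end{proof}

\subsection{Shelah's expansion}

For $N\models T$, a subset of $N^k$ is \emph{externally definable} if it has the form $\phi(N;c)$ with $c$ in an elementary extension of $N$. Let $N^{Sh}$ be the expansion of $N$ by all such sets.

\begin{cor}[Shelah \cite{Sh}]
$N^{Sh}$ eliminates quantifiers and is $NIP$.
\end{cor}

\begin{proof}
Externally definable sets are closed under boolean operations. Let $X\subseteq N\times N^k$ be one, and let $\theta(u,v;d)$ be an honest definition of it, given by Corollary \ref{honest} with $A=N$. The formula $\exists u\,\theta(u,v;d)$ holds on the projection of $X$ to $N^k$. If $b\in N^k$ is outside this projection, then $v\neq b$ holds on $X$ and is therefore implied by $\theta(u,v;d)$. Hence $\exists u\,\theta(u,v;d)$ defines the projection externally, which gives quantifier elimination. Every formula of $N^{Sh}$ is then the trace of an instance of an $L$-formula, and so is $NIP$.
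\end{proof}

\end{document}
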